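# A Short Proof of Asymptotic Optimality in Matching Multiple Sequences to Source Distributions and Training Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several i.i.d. sequences on a finite alphabet, drawn from distinct sources, are to be matched either to known distributions or to training sequences. Unnikrishnan showed that in each problem a test based on minimum weight matchings attains a prescribed error exponent and minimizes the "no-match" region. We give one short proof of both theorems, with the original thresholds and at every sequence length. It compares the largest probability of a type class under a hypothesis with its largest probability under arbitrary sources. The ratio of the two is determined exactly by the weight of the matching, and the second is bounded below by choosing the sources at random. The proof uses no large deviations theorem, entropy identity or multinomial estimate. It also applies to randomized competing tests and to sequences of unequal lengths.

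## I. Introduction

In multihypothesis testing, an observed string is attributed to one of several known sources. In statistical classification, each source is known only through a training string. Unnikrishnan [1] extended both problems to many observed strings that come from distinct sources, a setting that arises in the de-anonymization of user statistics [2]. His test gives each candidate matching a weight and accepts the lightest one, unless the second lightest also falls below a threshold. In that case it declares "no match". The main results of [1], Theorems III.3 and IV.3, state that this test is optimal for known and for unknown sources.

The optimality criterion goes back to Hoeffding [3], and its version with rejection to Gutman [4]. Zeitouni, Ziv and Merhav [5] studied when generalized likelihood ratio tests are optimal under criteria of this kind. For matching, Zhou et al. [6] determined the rejection exponent and the second-order behavior of Unnikrishnan's test. Sequential and low-complexity tests appear in [7], [8]. Grootveld, Chen and Gandikota [9] recently streamlined the analysis of one- and two-sample tests at a fixed level, using Sanov's theorem and a continuity estimate. That criterion does not give an inclusion between rejection regions. The simplest proof of the two matching theorems known to us is the one in [1], which treats them separately by the method of types [10, Ch. 11].

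We derive all four assertions, two for each theorem, from a single identity. It says that imposing a matching on the sources multiplies the largest attainable probability of a type class by exactly $2^{-nD}$, where $D$ is the weight of the matching. The unconstrained maximum does not involve the matching. It is at most one, which gives the error bound. It is at least its average over random sources, which gives the minimality of the rejection region.

The ingredients are classical, and our contribution is the shorter route through them. Testing the error constraint on a single type class is the idea of [3], [4] and [1]. The likelihood interpretation of the weights is in [1, Lemmas III.2 and IV.2], although the proofs of the theorems there do not use it. The random sources come from Bayes' billiard table [11]. Uniform mixtures and maximized likelihoods are standard in universal coding [12], [13]. No result from these works is assumed below.

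Section II states the problems and two elementary lemmas. Sections III and IV treat known and unknown sources, and Section V gives two extensions. Proofs are in the appendix, where parts A–D form the entire proof of both theorems.

*Notation:* The alphabet $\mathsf Z$ is finite with $|\mathsf Z|\ge2$, and $\mathcal P(\mathsf Z)$ is the set of distributions on it. A string $s\in\mathsf Z^n$ has empirical distribution, or type, $\Gamma_s$. For $\mu\in\mathcal P(\mathsf Z)$ we write $\mu(s)=\prod_{t=1}^n\mu(s(t))$, where $s(t)$ is the $t$-th letter. The Kullback–Leibler divergence is
$$D(\nu\|\mu)=\sum_{z:\,\nu(z)>0}\nu(z)\log\frac{\nu(z)}{\mu(z)}.$$
Logarithms have base 2, $2^{-\infty}=0$, and $[J]=\{1,\dots,J\}$.

## II. Problem Statement

Fix integers $1\le K\le\min\{M,N\}$. The observed strings are independent, and each consists of $n$ i.i.d. letters.

**(P1)** *[Known sources]* Distinct laws $\mu_1,\dots,\mu_M$ are given. We observe $y_1,\dots,y_N$, drawn from distinct laws, exactly $K$ of which are among the $\mu_i$. The task is to find the $K$ pairs $(i,j)$ for which $y_j$ was drawn from $\mu_i$.

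**(P2)** *[Unknown sources]* We observe $x_1,\dots,x_M$, drawn from distinct unknown laws, and $y_1,\dots,y_N$, also drawn from distinct unknown laws. The two families have exactly $K$ laws in common. The task is to find the $K$ pairs $(i,j)$ for which $x_i$ and $y_j$ share a law.

In both problems, a hypothesis $\mathcal H_\ell$, $\ell\in[J]$, is a matching $\mathsf M_\ell\subset[M]\times[N]$ with $K$ edges. We assume $J\ge2$, since otherwise there is nothing to decide.

Write the data as $\omega=(s_1,\dots,s_r)$, where $r=N$ in (P1) and $r=M+N$ in (P2). An assignment $q=(q_1,\dots,q_r)\in\mathcal P(\mathsf Z)^r$ of laws to the strings defines the probability measure
$$P_q(\omega)=\prod_{a=1}^r q_a(s_a).$$
Let $\mathcal Q_\ell$ be the set of assignments allowed by the problem under $\mathcal H_\ell$.

A *type class* $T$ is the set of all data with a given tuple of types $(\Gamma_{s_1},\dots,\Gamma_{s_r})$. Every $P_q$ is constant on every type class. A type is determined by $|\mathsf Z|-1$ counts in $\{0,\dots,n\}$, so the number $\tau$ of type classes satisfies
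$$\tau\le(n+1)^{r(|\mathsf Z|-1)}.\tag{1}$$

A decision rule $\Omega=(\Omega_1,\dots,\Omega_J,\Omega_R)$ is a partition of the data space. It accepts $\mathcal H_\ell$ on $\Omega_\ell$ and rejects all hypotheses on $\Omega_R$. It is *based on types* if every cell is a union of type classes. Its error probability under $q\in\mathcal Q_\ell$ is
$$P_\Omega(\mathsf{err}\mid\mathcal H_\ell,q)=P_q\Big(\bigcup_{k\in[J]\setminus\{\ell\}}\Omega_k\Big).$$
For a given $\lambda>0$, the competing rules are those with
$$P_\Omega(\mathsf{err}\mid\mathcal H_\ell,q)\le2^{-n\lambda}\qquad\text{for all }\ell\in[J],\ q\in\mathcal Q_\ell.\tag{2}$$

We work with the two quantities
$$L(T)=\max_{q\in\mathcal P(\mathsf Z)^r}P_q(T),\qquad L_\ell(T)=\sup_{q\in\mathcal Q_\ell}P_q(T),$$
and with two lemmas. The first is the familiar fact that a string is most likely under its own type.

**Lemma II.1.** *For every $n\geq1$, $s\in\mathsf Z^n$ and $\mu\in\mathcal P(\mathsf Z)$,*
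$$\mu(s)=2^{-nD(\Gamma_s\|\mu)}\,\Gamma_s(s)\le\Gamma_s(s).$$

The second follows from a symmetry: suitably randomized sources make all type classes equally likely.

**Lemma II.2.** *Every type class satisfies $1/\tau\le L(T)\le1$.*

Our results are the following.

- Theorems III.2 and IV.2 are the optimality theorems of [1] for (P1) and (P2), with an explicit error bound.
- Proposition V.1 compares the test with arbitrary rules, which need not be based on types.

## III. Optimality with known distributions

In (P1) the weight of a hypothesis is
$$D(\mathcal H_\ell)=\sum_{(i,j)\in\mathsf M_\ell}D(\Gamma_{y_j}\|\mu_i).\tag{3}$$
It is constant on each type class. Let $\widehat{\mathcal H}$ be a hypothesis of least weight, and let $\widetilde{\mathcal H}$ have least weight among the others. Ties may be broken in any way. For a threshold $\widetilde\lambda$, Unnikrishnan's test $\Lambda$ is
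$$\Lambda_\ell=\{\omega:\ \widehat{\mathcal H}=\mathcal H_\ell,\ D(\widetilde{\mathcal H})\ge\widetilde\lambda\},\qquad\Lambda_R=\{\omega:\ D(\widetilde{\mathcal H})<\widetilde\lambda\}.\tag{4}$$
Thus it rejects exactly when two or more hypotheses weigh less than $\widetilde\lambda$.

**Lemma III.1.** *In (P1), for every $\ell\in[J]$ and every type class $T$,*
$$L_\ell(T)=2^{-nD(\mathcal H_\ell)}L(T),\tag{5}$$
*where the weight is evaluated on $T$.*

**Theorem III.2** ([1, Theorem III.3]). *In (P1), let $\Lambda$ be given by (3) and (4) with*
$$\widetilde\lambda=\lambda-\frac{N|\mathsf Z|\log(n+1)}{n}.$$

*(a) For all $\ell\in[J]$ and $q\in\mathcal Q_\ell$ we have $P_\Lambda(\mathsf{err}\mid\mathcal H_\ell,q)\le(n+1)^{2N|\mathsf Z|}\,2^{-n\lambda}$. Hence*
$$\liminf_{n\to\infty}-\frac1n\log P_\Lambda(\mathsf{err}\mid\mathcal H_\ell,q)\ge\lambda.$$

*(b) For every $n$, each rule $\Omega$ that is based on types and obeys (2) satisfies $\Lambda_R\subset\Omega_R$.*

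In words, $\Lambda$ rejects a type class only if two different hypotheses can each give it probability above $2^{-n\lambda}$. Accepting any hypothesis on such a class would violate (2) under one of the two.

## IV. Optimality with unknown distributions

In (P2), let $m_{ij}=\frac12(\Gamma_{x_i}+\Gamma_{y_j})$, which is the type of the concatenation of $x_i$ and $y_j$. The weight is now
$$D(\mathcal H_\ell)=\sum_{(i,j)\in\mathsf M_\ell}\Big[D(\Gamma_{x_i}\|m_{ij})+D(\Gamma_{y_j}\|m_{ij})\Big].\tag{6}$$
The hypotheses $\widehat{\mathcal H}$ and $\widetilde{\mathcal H}$ are defined from these weights as before.

**Lemma IV.1.** *Identity (5) holds in (P2) with the weights (6).*

**Theorem IV.2** ([1, Theorem IV.3]). *In (P2), let $\Lambda$ be given by (6) and (4) with*
$$\widetilde\lambda=\lambda-\frac{(M+N)|\mathsf Z|\log(n+1)}{n}.$$

*(a) For all $\ell\in[J]$ and $q\in\mathcal Q_\ell$ we have $P_\Lambda(\mathsf{err}\mid\mathcal H_\ell,q)\le(n+1)^{2(M+N)|\mathsf Z|}\,2^{-n\lambda}$. Hence*
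$$\liminf_{n\to\infty}-\frac1n\log P_\Lambda(\mathsf{err}\mid\mathcal H_\ell,q)\ge\lambda.$$

*(b) For every $n$, each rule $\Omega$ that is based on types and obeys (2) satisfies $\Lambda_R\subset\Omega_R$.*

### A. Comparison with the original proof

The two theorems are proved in [1] by four arguments.

1. The error bound for (P1) uses Sanov's theorem on the product alphabet $\mathsf Z^N$, together with an inequality between the divergences of a joint law and of its marginals.
2. The error bound for (P2) sums out the unmatched strings and bounds likelihoods by entropies. It then applies an entropy identity for $m_{ij}$ and a bound on $\sum_s2^{-nH(\Gamma_s)}$, where $H$ is the Shannon entropy.
3. The converse for (P1) quotes the lower bound on the probability of a type class and substitutes empirical distributions for the unknown sources. It then passes through two auxiliary families of regions.
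4. The converse for (P2) repeats the third argument with pooled empirical distributions.

Here identity (5) takes the place of all four. The size of a type class cancels from it, so this size is never computed or estimated. Lemma II.2 carries the content of the classical lower bound [10, Ch. 11], and we prove it in full by symmetry.

There is also a small point of rigor. The distributions substituted in the converses of [1] may coincide, whereas the model requires distinct sources. Taking a supremum in the definition of $L_\ell$ settles this by continuity.

## V. Extensions and conclusions

The restriction to rules based on types is justified in [1, Lemmas III.1 and IV.1] by a separate reduction, at the level of exponents. Identity (5) gives a direct comparison at each $n$, even for randomized rules.

**Proposition V.1.** *In either problem, let $\Omega$ be any rule, possibly randomized, whose error probabilities obey (2). Then for every assignment $q$,*
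$$P_q(\Omega\text{ rejects})\ge\big(1-2(n+1)^{-r}\big)\,P_q(\Lambda_R).$$

Equal lengths are not needed either. Suppose that $s_a$ has length $n_a$, and put
$$D(\mathcal H_\ell)=\sum_{a=1}^r\frac{n_a}{n}D(\Gamma_{s_a}\|\nu_a),\qquad c=\prod_{a=1}^r(n_a+1)^{|\mathsf Z|},\qquad\widetilde\lambda=\lambda-\frac{\log c}{n}.$$
Here $\nu_a$ is the law of the source of $s_a$ under $\mathcal H_\ell$ if that law is known. Otherwise it is the type of the concatenation of all strings attributed to that source. Appendices B and C apply with $n_a$ in place of $n$ for the $a$-th string, and $\tau\le c$ still holds. Appendix D then shows that the error probability is at most $c^2\,2^{-n\lambda}$ and that (b) holds. The error exponent is therefore at least $\lambda$ whenever $\log n_a=o(n)$ for all $a$.

This confirms the extension anticipated in [1, Sec. V]. The case of one length per database is treated in [6], where the possibility of general lengths is also noted.

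## Appendix

### A. Proof of Lemma II.1

Consider the $n$ ratios $\mu(s(t))/\Gamma_s(s(t))$, $t\in[n]$. Their product is $\mu(s)/\Gamma_s(s)$. Since the letter $z$ occurs $n\Gamma_s(z)$ times, this product also equals $2^{-nD(\Gamma_s\|\mu)}$. Their arithmetic mean is $\sum_{z:\,\Gamma_s(z)>0}\mu(z)\le1$, so the product is at most one by the AM–GM inequality. ∎

### B. Proof of Lemma II.2

The upper bound is trivial. For the lower bound, let $\mathsf Z=[d]$, and drop $d-1$ red points and $n$ numbered white points independently and uniformly on $[0,1]$. The red points cut $[0,1]$ into $d$ intervals. Let $\mu(z)$ be the length of the $z$-th interval from the left, and let $s(t)$ be the index of the interval containing the $t$-th white point. Given the red points, $s$ is i.i.d. with law $\mu$.

The type of $s$ lists the numbers of white points in the successive intervals. Types therefore correspond bijectively to left-to-right patterns of colors. By symmetry all patterns are equally likely, and hence so are all types.

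Repeating this independently for the $r$ strings gives a random assignment $q$ with $\mathbb E\,P_q(T)=1/\tau$ for every type class $T$. A maximum is at least an average, so $L(T)\ge1/\tau$. ∎

### C. Proof of Lemmas III.1 and IV.1

Fix $\omega=(s_1,\dots,s_r)\in T$, so that $P_q(T)=|T|\prod_aq_a(s_a)$. By Lemma II.1,
$$L(T)=|T|\prod_a\Gamma_{s_a}(s_a).$$

In computing $L_\ell(T)$ we may ignore the requirement that different sources have different laws. Indeed, $P_q(T)$ is continuous in $q$, and an arbitrarily small change of the unknown laws removes any coincidence. Each unknown law can then be optimized separately. By Lemma II.1, the best choice is the type of everything that its source emitted. Thus $s_a$ receives the law $\nu_a$ given by:

- $\nu_a=\Gamma_{s_a}$ if $s_a$ is unmatched;
- $\nu_a=m_{ij}$ if $s_a$ is $x_i$ or $y_j$ with $(i,j)\in\mathsf M_\ell$, in (P2);
- $\nu_a=\mu_i$, which is prescribed, if $s_a$ is $y_j$ with $(i,j)\in\mathsf M_\ell$, in (P1).

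The equality in Lemma II.1 now gives
$$L_\ell(T)=|T|\prod_a\nu_a(s_a)=2^{-n\sum_aD(\Gamma_{s_a}\|\nu_a)}\,L(T).$$
Unmatched strings contribute zero to the sum, which is therefore $D(\mathcal H_\ell)$. ∎

### D. Proof of Theorems III.2 and IV.2

Let $c=(n+1)^{r|\mathsf Z|}$. In both problems $2^{-n\widetilde\lambda}=c\,2^{-n\lambda}$, and $\tau\le c$ by (1).

(a) If $\Lambda$ errs under $\mathcal H_\ell$, then $\widehat{\mathcal H}\ne\mathcal H_\ell$, and so $D(\mathcal H_\ell)\ge D(\widetilde{\mathcal H})\ge\widetilde\lambda$. By (5) and $L(T)\le1$, each type class on which $D(\mathcal H_\ell)\ge\widetilde\lambda$ has probability at most $2^{-n\widetilde\lambda}$ under every $q\in\mathcal Q_\ell$. The error probability is thus at most $\tau\,2^{-n\widetilde\lambda}\le c^2\,2^{-n\lambda}$.

(b) The set $\Lambda_R$ is a union of type classes. On any such class $T$, two hypotheses weigh less than $\widetilde\lambda$. By (5) and $L(T)\ge1/\tau$, both satisfy
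$$L_\ell(T)>\frac c\tau\,2^{-n\lambda}\ge2^{-n\lambda}.\tag{7}$$
The rule $\Omega$ makes a single decision on $T$. If it accepted a hypothesis, then under at least one of these two hypotheses it would err on all of $T$. By (7), this contradicts (2). Hence $T\subset\Omega_R$. ∎

### E. Proof of Proposition V.1

Let $T\subset\Lambda_R$ be a type class. Let $e_\ell$ be the probability that $\Omega$ accepts a hypothesis other than $\mathcal H_\ell$ when the data are uniform on $T$. Every $P_q$ is constant on $T$, so (2) gives $e_\ell L_\ell(T)\le2^{-n\lambda}$.

By (1) we have $c/\tau\ge(n+1)^r$. Hence $e_\ell<(n+1)^{-r}$ for both hypotheses in (7). Every acceptance is an error under at least one of them, so on uniform data from $T$ the rule $\Omega$ rejects with probability at least $1-2(n+1)^{-r}$. Multiply by $P_q(T)$ and sum over $T\subset\Lambda_R$. ∎
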